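\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LWF}{\mathrm{LWF}}
\newcommand{\AMP}{\mathrm{AMP}}
\newcommand{\MVR}{\mathrm{MVR}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\CS}{\mathcal{S}}

\title{Counting Markov equivalence classes of chain graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this section we describe the counting problem for chain graph models and what was known about it. A plan of the paper follows.

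\subsection{The problem and its background}

A graphical model is a system of conditional independence relations encoded by a graph. Graphs which encode the same system are called Markov equivalent, so counting models means counting equivalence classes. The ratio of the number of classes to the number of graphs measures how far a model determines its graph, and how much is saved by searching among models instead of graphs.

For directed acyclic graphs (DAGs) this ratio has a long history. The labelled DAGs were counted by Robinson \cite{Robinson} and Stanley \cite{Stanley}. Their number on $n$ vertices is asymptotic to a constant multiple of
\begin{equation}\label{eq:dag}
n!\,2^{\binom n2}\lambda^{-n},\qquad \lambda=1.4880\ldots
\end{equation}
Gillispie and Perlman \cite{GP} enumerated the classes for $n\le 10$ and conjectured that the ratio approaches a constant near $0.27$. Steinsky \cite{St03,St04} counted the classes with a single member, and Schmid and Sly \cite{SS} proved that the ratio has a positive limit.

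Chain graphs have both directed and undirected edges. There are three standard ways to read a model from them: the Lauritzen--Wermuth--Frydenberg (LWF) interpretation \cite{LW,Frydenberg}, the Andersson--Madigan--Perlman (AMP) interpretation \cite{AMP}, and the multivariate regression (MVR) interpretation of Cox and Wermuth \cite{CW}. They give three different equivalence relations. The chain graphs themselves were counted by Steinsky \cite{St03,St04}. Andersson and Perlman \cite{AP} posed the problem of determining the ratio of the number of AMP classes to the number of chain graphs on $n$ vertices.

To our knowledge, the work on this ratio has so far been computational, for all three interpretations. Volf and Studen\'y \cite{VS} listed the LWF classes for $n\le5$. Pe\~na \cite{Pena} sampled them for $n\le 13$, and his results suggested that a large share of the models come neither from a DAG nor from an undirected graph. The experiments were extended to the other interpretations in \cite{SPG,SP16}. They suggest that the ratios level off, at similar values for AMP and MVR.

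We obtain an exact recurrence for the number of classes in each of the three cases. From it we deduce that the AMP and MVR interpretations have exactly the same number of models for every $n$. We also deduce that each ratio converges to a constant strictly between $0$ and $1$, express this constant as a convergent series, and find the exact rate of convergence.

\subsection{The structure of the paper}

The first part contains the definitions and the statements.
\begin{itemize}
\item \textbf{Section~\ref{sec:prelim}} recalls the three equivalence relations and the enumeration of chain graphs, and defines the coefficients of our recurrence.
\item \textbf{Section~\ref{sec:results}} states the results.
\end{itemize}
The second part contains the proofs.
\begin{itemize}
\item In \textbf{Section~\ref{sec:rec}} we introduce detachable sets and prove the recurrence.
\item In \textbf{Section~\ref{sec:dual}} we compare the types AMP and MVR.
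\item The asymptotic analysis is carried out in \textbf{Section~\ref{sec:asym}}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Here we fix the terminology and collect the known results that we use. We then introduce layers and their weights.

\subsection{Chain graphs and Markov equivalence}

All graphs are finite and labelled. In a \emph{mixed graph}, two distinct vertices are joined by at most one edge, which is either a \emph{line} $a-b$ or an \emph{arrow} $a\to b$. Forgetting the directions gives the \emph{skeleton}. A \emph{chain graph} is a mixed graph with no cycle that contains an arrow and traverses all its arrows forwards. In the MVR literature lines are drawn dashed or bidirected; we use one notation for all three types.

The \emph{chain components} are the connected components of the graph formed by the lines. Every edge inside a chain component is a line. A chain component is \emph{terminal} if no arrow leaves it. Every nonempty chain graph has a terminal component.

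Throughout the paper, a \emph{path} means an \emph{induced} path of the skeleton with \emph{at least three} vertices, taken up to reversal. It has two \emph{ends} and a nonempty \emph{interior}. A path with three vertices is a \emph{triple}, and its interior vertex is its \emph{centre}.

\begin{definition}
The \emph{marked paths} of a chain graph are the paths of the following forms.
\begin{itemize}
\item Type LWF: $a\to v_1-\dots-v_j\leftarrow b$, where $j\ge1$.
\item Type AMP: $a\to v\leftarrow b$ and $a\to v-b$.
\item Type MVR: $a\to v\leftarrow b$, $a\to v-b$ and $a-v-b$.
\end{itemize}
\end{definition}

These are usually called minimal complexes, triplexes and unshielded colliders, respectively. The next theorem is all that we need to know about the models, and the reader may take it as a definition.

\begin{theorem}[\cite{Frydenberg} for LWF, \cite{AMP} for AMP, \cite{WS} for MVR]\label{thm:equiv}
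In each of the three types, two chain graphs on the same vertex set are Markov equivalent if and only if they have the same skeleton and the same paths of this skeleton are marked.
\end{theorem}

Let $c_n$ be the number of chain graphs on $n$ given vertices, and let $e_n$ be the number of their equivalence classes, with $c_0=e_0=1$. The type is added as a superscript when it matters.

In a DAG, the marked paths of every type are the triples $a\to v\leftarrow b$. Hence the three relations agree on DAGs. Let $\pa(v)$ be the set of parents of $v$. An arrow $a\to b$ of a DAG is \emph{covered} if $\pa(b)=\pa(a)\cup\{a\}$.

\begin{theorem}[\cite{Chickering}]\label{thm:covered}
A DAG which is Markov equivalent to a different DAG has a covered arrow.
\end{theorem}

\subsection{The generating series of chain graphs}

The enumeration of chain graphs is due to Steinsky \cite{St03,St04}. We derive it in the form needed later. For an undirected graph $H$, let $h(H)$ be its number of connected components. Put
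\[
\gamma_k=\frac{1}{k!\,2^{\binom k2}}\sum_{H}(-1)^{h(H)},\qquad
\Psi(x)=\sum_{k\ge0}\gamma_kx^k=1-x-\frac{x^3}{24}-\frac{x^4}{64}-\cdots,
\]
where $H$ runs over the undirected graphs on $k$ given vertices. Since $|\gamma_k|\le 1/k!$, the function $\Psi$ is entire.

\begin{lemma}\label{lem:zero}
The function $\Psi$ has exactly one zero $\rho$ in the closed disc $|x|\le2$. This zero is simple, and $0<\rho<1$.
\end{lemma}
\begin{proof}
On the circle $|x|=2$ we have
\[
|\Psi(x)-(1-x)|\le\frac13+\frac14+\sum_{k\ge5}\frac{2^k}{k!}
=\frac7{12}+\exp(2)-7<1\le|1-x|.
\]
By Rouch\'e's theorem the closed disc contains exactly one zero, counted with multiplicity. It lies in $(0,1)$, because $\Psi(0)=1$ and $\Psi(1)\le-\frac1{24}-\frac1{64}+\sum_{k\ge5}\frac1{k!}<0$.
\end{proof}

Numerically, $\rho=0.9477\ldots$

\begin{proposition}\label{prop:cg}
We have
\[
\sum_{n\ge0}\frac{c_n\,x^n}{n!\,2^{\binom n2}}=\frac1{\Psi(x)},
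\qquad
\frac{c_n}{n!\,2^{\binom n2}}=C\rho^{-n}+O(2^{-n}),
\]
where $C=-1/(\rho\Psi'(\rho))>0$.
\end{proposition}
\begin{proof}
For a nonempty chain graph, the sum of $(-1)^{|\CS|}$ over all families $\CS$ of terminal components is zero. A chain graph together with such a family, with a given union $T$, amounts to a chain graph on the complement of $T$, an undirected graph on $T$, and an arbitrary set of arrows into $T$. So for $n\ge1$,
\[
\sum_{k=0}^n\binom nk\,2^{k(n-k)}\,k!\,2^{\binom k2}\gamma_k\,c_{n-k}=0.
\]
Division by $n!\,2^{\binom n2}$ gives the first formula. The second follows from Lemma~\ref{lem:zero} by subtracting the principal part at $\rho$ and applying Cauchy's estimate on $|x|=2$.
\end{proof}

\subsection{Layers and their weights}

Let $B$ and $T$ be disjoint finite sets. A \emph{layer} on $(B,T)$ is an undirected graph $F$ on $B\sqcup T$ with no edge inside $B$. For $t\in T$, let $P(t)$ be the set of neighbours of $t$ in $B$, and let $N(t)$ consist of $t$ and its neighbours in $T$. A \emph{boundary pair} of a set $L\subseteq T$ is a pair $(l,u)$ of adjacent vertices with $l\in L$ and $u\in T\setminus L$.

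\begin{definition}\label{def:adm}
A set $L\subseteq T$ is \emph{admissible} in $F$ if the following holds.
\begin{itemize}
\item Type LWF: no path of $F$ has its interior in $L$, both ends outside $L$, and at least one end in $T$.
\item Type AMP: every boundary pair $(l,u)$ has $N(l)\subseteq N(u)$ and $P(u)\subseteq P(l)$.
\item Type MVR: every boundary pair $(l,u)$ has $N(u)\subseteq N(l)$ and $P(u)\subseteq P(l)$.
\end{itemize}
The minimal nonempty admissible sets are the \emph{atoms} of $F$. The \emph{weight} of $F$ is
\[
\omega(F)=\sum_{\CS}(-1)^{|\CS|},
\]
where $\CS$ runs over the families of atoms with union $T$. For $|B|=m$ and $|T|=k$, let $w(m,k)$ be the sum of the weights of the $2^{mk+\binom k2}$ layers on $(B,T)$.
\end{definition}

\begin{example}\label{ex:small}
In every type $w(m,0)=1$ and $w(m,1)=-2^m$. Let $T=\{s,t\}$. The $4^m$ layers without the edge $st$ have weight $1$. A layer with this edge has weight $1$ if $P(s)=P(t)$, weight $0$ if one of these sets properly contains the other, and weight $-1$ otherwise. Therefore
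\[
w(m,2)=4^m+2^m-(4^m-2\cdot3^m+2^m)=2\cdot3^m .
\]
\end{example}

\section{Main results and consequences}\label{sec:results}

This section states the recurrence, the comparison of the types AMP and MVR, and the asymptotic formula. As a consequence we find how many chain graph models belong to the two classical subfamilies.

\subsection{The main results}

The first result expresses the number of classes through the numbers $w(m,k)$, whose definition involves only undirected graphs.

\begin{theorem}\label{thm:rec}
In each of the three types, for every $n\ge1$,
\[
e_n=-\sum_{k=1}^n\binom nk\,w(n-k,k)\,e_{n-k}.
\]
\end{theorem}

The second result is an exact coincidence between two of the types.

\begin{theorem}\label{thm:dual}
For every $n$ we have $e_n^{\AMP}=e_n^{\MVR}$.
\end{theorem}

\begin{remark}
The equality fails for a fixed skeleton. A star with three leaves has three triples. In type AMP every subset of them occurs as the set of marked paths, while in type MVR the subsets of size two do not. This skeleton therefore carries $8$ AMP classes and $5$ MVR classes.
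\end{remark}

The third result determines the asymptotic behaviour of the ratio considered in \cite{AP}, and of its analogues in the other two types.

\begin{theorem}\label{thm:asym}
In each of the three types there is a constant $r$ with $0<r<1$ such that, for every $\theta>5/8$,
\[
\frac{e_n}{c_n}=r\left(1+\kappa\left(\frac34\right)^n+O(\theta^n)\right),
\qquad
\kappa=\frac{8\rho^2\,\Psi'(2\rho/3)}{9\,\Psi(4\rho/3)}>0 .
\]
The constant $\kappa\approx2.10$ does not depend on the type. The limit is
\begin{equation}\label{eq:r}
r=1-\sum_{m\ge0}\frac{e_m\,\rho^m}{m!\,2^{\binom m2}}
\left(\sum_{k\ge0}\frac{w(m,k)\,\rho^k}{k!\,2^{mk+\binom k2}}\right),
\end{equation}
and the $m$-th term of the outer sum is $O((3/4)^m)$.
\end{theorem}

In particular $e_n\sim rC\,n!\,2^{\binom n2}\rho^{-n}$, and the average size of a class tends to the finite limit $1/r$.

\begin{example}
Inspection of the small layers gives the following values, which are not used in the proofs.
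\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
 & w(m,3)&w(0,4)&w(1,4)&w(0,5)\\ \hline
\LWF&-2\cdot8^m+9\cdot5^m-12\cdot4^m&12&108&-99\\
\AMP,\ \MVR&-2\cdot8^m+3\cdot5^m-6\cdot4^m&12&36&-89
\end{array}
\]
Together with Example~\ref{ex:small} and Theorem~\ref{thm:rec}, they yield
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|rrrrr}
n&1&2&3&4&5\\ \hline
c_n&1&4&50&1688&142624\\
e_n^{\LWF}&1&2&11&200&11519\\
e_n^{\AMP}=e_n^{\MVR}&1&2&11&224&14869
\end{array}
\]
The LWF row agrees with the computer enumeration of \cite{VS}.
\end{example}

\begin{remark}
We do not know how to evaluate $w(m,k)$ in polynomial time, so Theorem~\ref{thm:rec} is not claimed to be an efficient algorithm. We have not evaluated \eqref{eq:r} numerically, and we do not prove that $r^{\LWF}<r^{\AMP}$, although the data suggest it.
\end{remark}

\subsection{Directed and undirected models}

The observation of \cite{Pena} mentioned in the introduction holds in the following strong form.

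\begin{corollary}
In each of the three types, the proportion of classes which contain a DAG is asymptotic to a positive constant times $(\rho/\lambda)^n$, where $\rho/\lambda=0.636\ldots$ The proportion which contain a graph without arrows is $O(\rho^n/n!)$.
\end{corollary}
\begin{proof}
The classes containing a DAG correspond to the equivalence classes of DAGs. By \cite{SS}, the number of these divided by the number of DAGs tends to a positive constant. Now apply \eqref{eq:dag} and Theorem~\ref{thm:asym}. For the second claim, there are $2^{\binom n2}$ graphs without arrows.
\end{proof}

\section{Detachable sets and the recurrence}\label{sec:rec}

In this section we prove Theorem~\ref{thm:rec}. The scheme is Robinson's inclusion--exclusion \cite{Robinson}, already used in Proposition~\ref{prop:cg}. The terminal components vary within an equivalence class, so the task is to find a substitute for them which depends only on the class.

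\subsection{Detachable sets}

Fix a type. Let $G$ be a chain graph on $V$ and let $L\subseteq V$. Define $G^L$ by turning every edge inside $L$ into a line, and every edge between $V\setminus L$ and $L$ into an arrow pointing into $L$. The edges inside $V\setminus L$ are kept. A cycle which traverses its arrows forwards and meets $L$ cannot leave $L$, and so contains no arrow. Hence $G^L$ is a chain graph.

\begin{definition}
The set $L$ is \emph{detachable} if $G^L$ is Markov equivalent to $G$.
\end{definition}

Related operations, which split or merge chain components, have been used to move within an equivalence class; see \cite{RS,SP15}.

We call a path of the skeleton an \emph{$L$-path} in the following cases.
\begin{itemize}
\item Type LWF: its interior lies in $L$ and both ends lie outside $L$.
\item Type AMP: it is a triple with centre in $L$ and at least one end outside $L$.
\item Type MVR: it is a triple with centre in $L$.
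\end{itemize}

\begin{lemma}\label{lem:char}
The set $L$ is detachable if and only if the marked paths of $G$ which meet $L$ are exactly the $L$-paths. In particular, detachability depends only on the class of $G$.
\end{lemma}
\begin{proof}
A path avoiding $L$ has the same edges in $G$ and in $G^L$. By Theorem~\ref{thm:equiv}, it is enough to show that the marked paths of $G^L$ which meet $L$ are the $L$-paths. Every $L$-path is marked in $G^L$ by construction.

Conversely, take a marked path of $G^L$ which meets $L$. In type LWF its ends are tails of arrows, so they lie outside $L$. Its interior meets $L$ and is connected by lines, so it lies in $L$. In the other two types no arrow of the triple leaves its centre, which forces the centre into $L$. In type AMP, moreover, one end is the tail of an arrow, and this end lies outside $L$.
\end{proof}

If $T\subseteq V$, the edges of the skeleton which meet $T$ form a layer on $(V\setminus T,T)$. We call it the \emph{layer of the class at $T$}.

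\begin{lemma}\label{lem:bij}
Fix $T\subseteq V$. The classes on $V$ for which $T$ is detachable are in bijection with the pairs consisting of a class on $V\setminus T$ and a layer on $(V\setminus T,T)$. The class of $G$ corresponds to the class of the induced subgraph $G[V\setminus T]$ and the layer at $T$.
\end{lemma}
\begin{proof}
The marked paths of $G[V\setminus T]$ are the marked paths of $G$ which avoid $T$, so the map is well defined. The pair determines these paths and the skeleton of $G$. By Lemma~\ref{lem:char} the remaining marked paths are the $T$-paths, which are determined by the skeleton. Hence the map is injective.

Given a chain graph on $V\setminus T$ and a layer, add the edges of the layer as lines inside $T$ and as arrows into $T$. The resulting chain graph $G$ satisfies $G=G^T$, which proves surjectivity.
\end{proof}

\subsection{Unions of minimal detachable sets}

The minimal nonempty detachable sets of a class will be called its \emph{atoms}. A terminal component $L$ of $G$ satisfies $G^L=G$, so every class on a nonempty set has an atom.

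\begin{lemma}\label{lem:union}
Every union of atoms of a class is detachable.
\end{lemma}
\begin{proof}
The empty set is detachable. Let $K$ and $L$ be detachable; we use Lemma~\ref{lem:char} throughout.

\emph{Type MVR.} A marked triple meeting $K\cup L$ has its centre in $K$ or in $L$. Conversely, every triple with such a centre is marked. So $K\cup L$ is detachable.

\emph{Type LWF.} No end of a marked path lies in $K$ or in $L$. If a marked path meets one of these sets, then its interior is contained in that set. So a marked path meeting $K\cup L$ is a $(K\cup L)$-path.

Conversely, let $v_0,v_1,\dots,v_{j+1}$ be a $(K\cup L)$-path, say with $v_1\in K$. Let $i\le j$ be maximal with $v_1,\dots,v_i\in K$. Then $v_0,\dots,v_{i+1}$ is a $K$-path, so it is marked. Its end $v_{i+1}$ therefore lies outside $K\cup L$, which means that $i=j$. Thus the whole path is marked, and $K\cup L$ is detachable.

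\emph{Type AMP.} Consider a triple meeting $K\cap L$. If its centre lies outside $K$ or outside $L$, it is not marked. If its centre lies in $K\cap L$, then being marked is equivalent to having an end outside $K$, and also to having an end outside $L$. It is therefore equivalent to having an end outside $K\cap L$. So $K\cap L$ is detachable, and distinct atoms are disjoint.

It remains to show that $K\cup L$ is detachable when $K\cap L=\emptyset$. Every $(K\cup L)$-path is a $K$-path or an $L$-path, so it is marked. A marked triple meeting $K$ has its centre in $K$ and an end outside $K$. It cannot meet $L$, since its centre is not in $L$. Hence it is a $(K\cup L)$-path. The same holds with $K$ and $L$ exchanged.
\end{proof}

\begin{remark}
Minimality is needed in type AMP. For $a\to v\leftarrow b$, the sets $\{a,v\}$ and $\{v,b\}$ are detachable, but their union is not.
\end{remark}

\subsection{Reduction to the layer}

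The next lemma shows that the atoms contained in a detachable set do not depend on the rest of the graph.

\begin{lemma}\label{lem:local}
Let $T$ be detachable for a class, and let $F$ be the layer of the class at $T$. A set $L\subseteq T$ is detachable if and only if it is admissible in $F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:char}, applied to both $T$ and $L$, the set $L$ is detachable if and only if the $T$-paths meeting $L$ are exactly the $L$-paths.

\emph{Type MVR.} Every $L$-path is a $T$-path. A $T$-path which meets $L$ and is not an $L$-path is a triple $l,u,x$, where $(l,u)$ is a boundary pair. There is no such triple if and only if, for each boundary pair, every neighbour $x\ne l$ of $u$ is adjacent to $l$. This says that $N(u)\subseteq N(l)$ and $P(u)\subseteq P(l)$.

\emph{Type AMP.} An $L$-path which is not a $T$-path is a triple $u,l,x$, where $(l,u)$ is a boundary pair and $x\in T$. There is none if and only if $N(l)\subseteq N(u)$ for all boundary pairs. A $T$-path which meets $L$ and is not an $L$-path is a triple $l,u,p$, where $(l,u)$ is a boundary pair and $p\notin T$. There is none if and only if $P(u)\subseteq P(l)$ for all boundary pairs.

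\emph{Type LWF.} The paths with at most one vertex outside $T$ are the same in $F$ and in the skeleton. So $L$ is admissible if and only if every $L$-path has both ends outside $T$, that is, if and only if every $L$-path is a $T$-path. Suppose that this holds, and take a $T$-path meeting $L$. A maximal segment of it inside $L$, together with the two neighbouring vertices on the path, is an $L$-path. These two vertices lie outside $T$, so they are the ends of the original path. Hence that path is an $L$-path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Let $|V|=n\ge1$. Consider the sum of $(-1)^{|\CS|}$ over all pairs consisting of a class on $V$ and a family $\CS$ of its atoms. Every class has an atom, so this sum is zero.

Now group the terms by the union $T$ of $\CS$. By Lemma~\ref{lem:union}, only the classes for which $T$ is detachable contribute. By Lemma~\ref{lem:local}, the atoms of such a class which lie in $T$ are the atoms of its layer $F$ at $T$, so the class contributes $\omega(F)$. By Lemma~\ref{lem:bij}, the total contribution of a set $T$ of size $k$ is $w(n-k,k)\,e_{n-k}$. Therefore
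\begin{equation}\label{eq:rec}
\sum_{k=0}^n\binom nk\,w(n-k,k)\,e_{n-k}=0.
\end{equation}
The term $k=0$ equals $e_n$.
\end{proof}

\section{Types AMP and MVR: complementary layers}\label{sec:dual}

In this section we prove Theorem~\ref{thm:dual}. In both types the weight of a layer is read off from a digraph, and an involution on layers turns one digraph into the reverse of the other.

Let $F$ be a layer on $(B,T)$, and let the type be AMP or MVR. Define a digraph $D(F)$ on $T$ as follows. There is an arc from $l$ to $u$ if these vertices are adjacent and the pair $(l,u)$ violates at least one of the two inclusions required of a boundary pair in Definition~\ref{def:adm}. Arcs in both directions may be present.

\begin{lemma}\label{lem:digraph}
If some arc of $D(F)$ joins two different strongly connected components, then $\omega(F)=0$. Otherwise $\omega(F)=(-1)^s$, where $s$ is the number of these components.
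\end{lemma}
\begin{proof}
A set is admissible exactly when no arc leaves it. So the atoms are the strongly connected components which no arc leaves. They are disjoint, and they cover $T$ exactly when no arc joins two different components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $\overline F$ be the layer with the same edges inside $T$ as $F$, and with each $P(t)$ replaced by $\overline P(t)=B\setminus P(t)$. Let $l,u\in T$ be adjacent. The arc from $l$ to $u$ is absent from $D^{\AMP}(F)$ if and only if
\[
N(l)\subseteq N(u)\quad\text{and}\quad P(u)\subseteq P(l).
\]
The arc from $u$ to $l$ is absent from $D^{\MVR}(\overline F)$ if and only if
\[
N(l)\subseteq N(u)\quad\text{and}\quad \overline P(l)\subseteq \overline P(u).
\]
These conditions are equivalent, so each digraph is the reverse of the other. Reversal preserves the strongly connected components, and Lemma~\ref{lem:digraph} gives $\omega^{\AMP}(F)=\omega^{\MVR}(\overline F)$.

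Since $F\mapsto\overline F$ is a bijection, $w^{\AMP}(m,k)=w^{\MVR}(m,k)$ for all $m$ and $k$. The claim now follows from Theorem~\ref{thm:rec} by induction on $n$.
\end{proof}

\section{Asymptotics of the number of classes}\label{sec:asym}

In this section we prove Theorem~\ref{thm:asym}. We first show that \eqref{eq:rec} is a small perturbation of the recurrence for $c_n$. It follows that the dominant singularity of the generating series of classes is a zero of $\Psi$, and a crude lower bound identifies this zero as $\rho$. By Section~\ref{sec:dual}, we may assume that the type is LWF or MVR.

\subsection{The weight of a random layer}

Let $F$ be a layer on $(B,T)$, where $|B|=m$ and $|T|=k$. Write $h=h(F[T])$.

\begin{lemma}\label{lem:bound}
We have $|\omega(F)|\le2^k$.
\end{lemma}
\begin{proof}
By inclusion--exclusion,
\[
\omega(F)=\sum_{A\subseteq T}(-1)^{|T\setminus A|}\sum_{\CS}(-1)^{|\CS|},
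\]
where the inner sum runs over all families of atoms contained in $A$. It equals $1$ if $A$ contains no atom, and $0$ otherwise.
\end{proof}

Call an ordered pair $(s,t)$ of distinct vertices of $T$ \emph{nested} if $P(s)\subseteq P(t)$. Let $Y$ be the number of nested pairs $(s,t)$ with $N(s)=\{s,t\}$.

\begin{lemma}\label{lem:generic}
If $F$ has at most one nested pair, then $\omega(F)=(-1)^h(1-Y)$.
\end{lemma}
\begin{proof}
The sets without boundary pairs are the unions of components of $F[T]$, and they are admissible. If there are no other admissible sets, then $\omega(F)=(-1)^h$.

Let $L$ be an admissible set with a boundary pair $(l,u)$. In type MVR the pair $(u,l)$ is nested. In type LWF the pair $(l,u)$ is nested, since a vertex $p\in P(l)\setminus P(u)$ would give the forbidden path $u,l,p$. So there is a unique nested pair $(s,t)$, and $st$ is the only edge between $L$ and $T\setminus L$. The set $L$ contains $s$ in type LWF, and it contains $t$ in type MVR.

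We claim that $N(s)=\{s,t\}$. Suppose that $x\in T$ is another neighbour of $s$. Since $st$ is the only edge between $L$ and $T\setminus L$, the vertex $x$ lies on the same side as $s$ and is not adjacent to $t$. In type MVR this contradicts $N(s)\subseteq N(t)$. In type LWF we have $x\in L$. The pair $(x,t)$ is not nested, so there is a vertex $p\in P(x)\setminus P(t)$, and $p\notin P(s)$ because $P(s)\subseteq P(t)$. Then $t,s,x,p$ is a forbidden path. This proves the claim, and with it the lemma in the case $Y=0$.

Finally let $Y=1$, with nested pair $(s,t)$, and let $K$ be the component of $F[T]$ containing $s$ and $t$. In type LWF the set $\{s\}$ is admissible. By the above, an admissible set containing $t$ has no boundary pair. It therefore contains $K$ and is not minimal, so $t$ lies in no atom. In type MVR the set $K\setminus\{s\}$ is admissible, and in the same way $s$ lies in no atom. In both cases $\omega(F)=0$.
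\end{proof}

Put $v(m,k)=w(m,k)\big/\bigl(k!\,2^{mk+\binom k2}\bigr)$, and let $\gamma_{-1}=0$.

\begin{proposition}\label{prop:v}
For all $m,k\ge0$,
\[
v(m,k)=\gamma_k-\frac{(k-1)\gamma_{k-1}}{2^{k-1}}\left(\frac34\right)^m+\varepsilon(m,k),
\qquad
|\varepsilon(m,k)|\le\frac{2^{k+1}k^4}{k!}\left(\frac58\right)^m .
\]
\end{proposition}
\begin{proof}
For $k\le1$ this is Example~\ref{ex:small}, so let $k\ge2$. For a uniformly random layer we have $k!\,v(m,k)=\mathbb E\,\omega(F)$ and $\mathbb E(-1)^h=k!\,\gamma_k$.

A given pair $(s,t)$ is nested with probability $(3/4)^m$, independently of $F[T]$. The event $N(s)=\{s,t\}$ has probability $2^{1-k}$. It is independent of $F[T\setminus\{s\}]$, and on this event that graph also has $h$ components. Hence
\[
\mathbb E\bigl[(-1)^hY\bigr]=k(k-1)\left(\frac34\right)^m2^{1-k}\,(k-1)!\,\gamma_{k-1}.
\]

Two distinct ordered pairs are both nested with probability $q^m$. Here $q=9/16$ if the pairs are disjoint, $q=5/8$ if they have the same first or the same second vertex, and $q=1/2$ otherwise. So Lemma~\ref{lem:generic} applies outside an event of probability at most $k^4(5/8)^m$. On that event,
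\[
|\omega(F)-(-1)^h(1-Y)|\le2^k+k\le2^{k+1},
\]
by Lemma~\ref{lem:bound} and because $0\le Y\le k$.
\end{proof}

\subsection{A lower bound}

Put
\[
u_n=\frac{e_n}{n!\,2^{\binom n2}},\qquad U(x)=\sum_{n\ge0}u_nx^n,
\]
and let $\sigma$ be the radius of convergence of $U$.

\begin{lemma}\label{lem:radius}
We have $\rho\le\sigma\le2$.
\end{lemma}
\begin{proof}
The first inequality follows from $e_n\le c_n$ and Proposition~\ref{prop:cg}.

For the second, let $n\ge3$ and order the vertices as $v_1,\dots,v_n$. Define a DAG by $\pa(v_1)=\pa(v_2)=\emptyset$, $\pa(v_3)=\{v_1,v_2\}$ and
\[
\pa(v_{i+1})=\{v_i\}\cup A_i\qquad(3\le i\le n-1),
\]
where $A_i$ is any subset of $\{v_1,\dots,v_{i-1}\}$ other than $\pa(v_i)$.

The two arrows into $v_3$ are not covered. For $i\ge3$, the arrow $v_i\to v_{i+1}$ is not covered by the choice of $A_i$. An arrow $v_j\to v_{i+1}$ with $j<i$ is not covered because $v_i\notin\pa(v_j)$. By Theorem~\ref{thm:covered}, distinct DAGs of this form are inequivalent.

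Each of these DAGs determines the ordering up to the exchange of $v_1$ and $v_2$. Since $\prod_{j\ge1}(1-2^{-j})>1/4$, we obtain
\[
e_n\ge\frac{n!}2\prod_{j=1}^{n-2}(2^j-1)\ge\frac{n!}8\,2^{\binom{n-1}2}.
\]
Thus $u_n\ge2^{-n-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asym}}

\begin{proof}[\unskip\nopunct]
\emph{Step 1: The functional equation.} Let $V_m(x)=\sum_{k\ge0}v(m,k)x^k$. Dividing \eqref{eq:rec} by $n!\,2^{\binom n2}$ gives the formal identity $\sum_mu_mx^mV_m(x)=1$. Therefore $\Psi U=R$, where
\begin{equation}\label{eq:R1}
R(x)=1+\sum_{m\ge0}u_mx^m\bigl(\Psi(x)-V_m(x)\bigr).
\end{equation}
By Proposition~\ref{prop:v}, the underlying double series converges absolutely for $|x|<4\sigma/3$, and
\begin{equation}\label{eq:R2}
R(x)=1+\frac{x^2}2\,\Psi'\Bigl(\frac x2\Bigr)\,U\Bigl(\frac{3x}4\Bigr)-E(x).
\end{equation}
Here $E(x)=\sum_{m,k}u_m\,\varepsilon(m,k)\,x^{m+k}$ is holomorphic for $|x|<8\sigma/5$.

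\emph{Step 2: The dominant pole.} The quotient $R/\Psi$ continues $U$ meromorphically to the disc $|x|<4\sigma/3$. As $\sigma$ is the radius of convergence, this continuation has a pole of modulus $\sigma$. The pole is a zero of $\Psi$, and $\sigma\le2$ by Lemma~\ref{lem:radius}. Lemma~\ref{lem:zero} now shows that $\sigma=\rho$ and $R(\rho)\ne0$.

Put $r=R(\rho)$. The only pole of $U$ in $|x|<4\rho/3$ is $\rho$, with principal part $rC/(1-x/\rho)$. Since $u_n>0$, we have $r>0$. Substituting $x=\rho$ in \eqref{eq:R1} gives \eqref{eq:r}. The bound on its terms holds because $u_m\rho^m$ is bounded and $V_m(\rho)=O((3/4)^m)$ by Proposition~\ref{prop:v}.

\emph{Step 3: The second pole.} Let $\rho_1=4\rho/3$. By Step 2, the function $U(3x/4)$ is meromorphic in $|x|<16\rho/9$. Its only pole there is $\rho_1$, with principal part $rC/(1-x/\rho_1)$.

The number $8\rho/5$ is smaller than both $16\rho/9$ and $2$. By \eqref{eq:R2} and Lemma~\ref{lem:zero}, the function
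\[
U(x)-\frac{rC}{1-x/\rho}-\frac{\kappa\,rC}{1-x/\rho_1},
\qquad
\kappa=\frac{\rho_1^2\,\Psi'(\rho_1/2)}{2\,\Psi(\rho_1)},
\]
is therefore holomorphic in $|x|<8\rho/5$. This $\kappa$ is the constant in the theorem. Cauchy's estimate gives
\[
u_n=rC\rho^{-n}\left(1+\kappa\left(\frac34\right)^n+O(\theta^n)\right)
\]
for every $\theta>5/8$. Dividing by the estimate of Proposition~\ref{prop:cg}, we obtain the stated expansion of $e_n/c_n$.

\emph{Step 4: The signs.} We have $\Psi(\rho_1)<0$, since $\Psi(0)=1$ and the simple zero $\rho$ is the only zero in $[0,2]$. For $0\le x\le2/3$, the values $\gamma_1=-1$ and $\gamma_2=0$ give
\[
|\Psi'(x)+1|\le\exp(x)-1-x<1.
\]
Hence $\Psi'(\rho_1/2)<0$, and $\kappa>0$. It follows that $r<e_n/c_n\le1$ for large $n$, which completes the proof.
\end{proof}

\section*{Summary}

We count the Markov equivalence classes of labelled chain graphs under the LWF, AMP and multivariate regression interpretations. In each case the number of classes satisfies a recurrence whose coefficients are signed counts of undirected graphs. The AMP and multivariate regression interpretations turn out to have the same number of classes on any number of vertices, although they differ for a fixed skeleton.

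For all three interpretations, the ratio of the number of classes to the number of chain graphs converges to a constant strictly between $0$ and $1$, with an error of exact order $(3/4)^n$. This determines the asymptotic behaviour of the ratio in a problem of Andersson and Perlman. It also shows that only an exponentially small proportion of chain graph models can be represented by a directed acyclic graph or by an undirected graph.

\end{document}
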